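\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Discrete Dixmier operators with\\ non-hyperelliptic spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

We construct commuting difference operators with polynomial coefficients, of every rank $l\geq2$, whose spectral curves have any given genus $g\geq 2$ and are general in the sense of Brill and Noether. The curves obtained include the general curves of genus 2, 3 and 4.

The problem comes from the theory of differential operators. Two commuting ordinary differential operators satisfy a polynomial equation [1], which defines their {\sl spectral curve}. The number of independent common eigenfunctions at a general point of this curve is the {\sl rank}. Commutative rings of higher rank were classified by Krichever [2], but the classification does not say for which curves the coefficients can be polynomials. For elliptic curves such operators were found by Dixmier [3]. Mironov [4] found operators of rank 2 for special hyperelliptic curves of every genus, and Mokhov [5] obtained every rank $l\geq 2$. Davletshina and Mironov [6] showed that the general curve of genus 2 occurs. Outside the hyperelliptic case, Ivlev [7] constructed differential operators of rank 2 for some trigonal curves of genus 3.

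Now let $T$ be the shift, $T\varphi(n)=\varphi(n+1)$, $n\in{\mathbb Z}$. The order of an operator $\sum_{j=-N_-}^{N_+}u_j(n)T^j$ is $N_++N_-$. Let $\Gamma$ be a smooth connected projective curve over $\CC$, let $Q\in\Gamma$, and let
$$
R=\OO(\Gamma\setminus Q)
$$
be the ring of meromorphic functions with no poles outside $Q$. An embedding $\lambda\mapsto L(\lambda)$ of $R$ in the algebra of difference operators gives a {\sl one-point} commutative ring with spectral curve $\Gamma$. Its rank is the dimension of the space of solutions of
$$
L(\lambda)\varphi=\lambda(P)\varphi\quad\mbox{for all }\lambda\in R
$$
at a general point $P\in\Gamma$.

One-point rings were introduced by Krichever and Novikov [8], who found the operators of rank 2 and genus 1. Mironov [9] found among them operators with polynomial coefficients, the discrete Dixmier operators. The strongest extension of [9] known to us is due to Mauleshova and Mironov [10]: for a cubic polynomial $V(n)=V_3n^3+\dots+V_0$ the operator
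$$
(T+V(n)T^{-1})^2+g(g+1)V_3n
$$
commutes with an operator of order $4g+2$. These spectral curves are hyperelliptic and have at most four moduli, whatever the genus. The curves below have the largest possible gonality, and the number of their moduli grows with $g$.

Take numbers $t\neq0,1$ and $\beta_1,\beta_2$, and a polynomial
$$
c(z)=z^4+c_3z^3+c_2z^2+c_1z+c_0.
$$
Put $t_1=t$, $t_2=1$, $\eps=c_3-\beta_1-\beta_2$. On the surface $xy=c(z)$ consider the functions
$$
r_i=\frac{x}{t_i}-z^2-\beta_iz,\qquad i=1,2.
$$
We call a pointed curve $(\Gamma,Q)$ of genus $g$ {\sl admissible} if, for some parameters with $\eps\neq0$, it carries meromorphic functions $z,x,y$ with $xy=c(z)$ such that
\begin{itemize}
\item[(A1)] $z$ has degree $2g$, and $x,y$ are holomorphic outside the poles of $z$;
\item[(A2)] at each pole $P\neq Q$ of $z$, one of $r_1,r_2$ is holomorphic;
\item[(A3)] $z$ and $r_1$ have simple poles at $Q$.
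\end{itemize}
Replacing $(z,x,y)$ by $(z/\eps+z_0,\,x/\eps^2,\,y/\eps^2)$ and changing the parameters accordingly, we can arrange that $\eps=1$ and that $c$ has no integer roots. With this normalization put
$$
S=t\,c(n-1)T^{-1}.
$$

\begin{theorem}
Every admissible curve $(\Gamma,Q)$ is the spectral curve of a one-point ring of rank 2 with polynomial coefficients. If $\lambda\in R$ has a pole of order $m\geq1$, then
\begin{equation}\label{L}
L(\lambda)=u_0(n)+\sum_{j=1}^m\left(u_j(n)T^j+u_{-j}(n)S^j\right),
\end{equation}
where $u_j\in\CC[n]$, $\deg u_j\leq2(m-|j|)$, and $u_m=u_{-m}$ is a nonzero constant.
\end{theorem}

The proof computes the $u_j$ by a finite recursion from the Laurent series of $\lambda$ and $x$ at $Q$.

\begin{corollary}
If $(\Gamma,Q)$ is admissible, then $R$ embeds in the first Weyl algebra. For every $l\geq2$ the curve is the spectral curve of a one-point ring of rank $l$ whose operators have polynomial coefficients and constant leading coefficients.
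\end{corollary}

Admissible curves can be given by explicit equations. Put
$$
v(z)=(t+1)z^2+(t\beta_1+\beta_2+t\eps)z,\qquad h=x+ty-v(z).
$$
Regard $t$ as a variable and define a derivation $D$ by
$$
Dz=x-ty,\qquad Dx=xv'(z)-tc'(z),
$$
$$
Dy=c'(z)-yv'(z),\qquad Dt=\eps t(t-1),
$$
all other parameters being constants. Then $D(xy-c(z))=0$. For numbers $\alpha_1,\dots,\alpha_g$ form the polynomial
$$
f=(h+\eps D-\alpha_1)\cdots(h+\eps D-\alpha_g)\,1.
$$
Giving $t$ a numerical value again, we get a curve in $\CC^3$:
\begin{equation}\label{curve}
xy=c(z),\qquad f(z,x,y)=0.
\end{equation}
Its independent parameters are $t,\beta_1,\beta_2,c_0,c_1,c_2,\alpha_1,\dots,\alpha_g$ and $\eps$. Let $B_0$ be the set of their values for which $\eps=0$, the $\alpha_j$ are distinct, and each of the quartics
$$
F_j(z)=(v(z)+\alpha_j)^2-4tc(z)
$$
has simple roots. It is a nonempty Zariski open subset of the hyperplane $\eps=0$. Our main result is the following.

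\begin{theorem}
Let $g\geq2$ and $b\in B_0$. For all parameter values with $\eps\neq0$ sufficiently close to $b$, equations (\ref{curve}) define the part $z\neq\infty$ of an admissible curve $(\Gamma,Q)$ of genus $g$. Hence $\Gamma$ is the spectral curve of commuting difference operators with polynomial coefficients of every rank $l\geq2$. Moreover:

1) $\Gamma$ has no linear series $g^r_d$ with $g-(r+1)(g-d+r)<0$. In particular, every nonconstant function on $\Gamma$ has degree at least $g/2+1$, and $\Gamma$ is not hyperelliptic for $g\geq3$.

2) For $g\geq4$ these curves form a subset of dimension at least $g+5$ in the moduli space ${\mathcal M}_g$.

3) The general pointed curve of genus 2 or 3 is admissible. The general curve of genus 4 is admissible for a suitable point $Q$.
\end{theorem}

In 3), ``general'' refers to a dense Zariski open subset of the moduli space. We do not know whether the general curve of genus $g\geq5$ admits operators with polynomial coefficients.

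Here are the first two cases, with $\eps=1$. For $g=1$ the curve is $w^2=F_1(z)$, where $w=x-ty$. Formula (\ref{h}) below shows that it is admissible whenever it is smooth. Up to an additive constant, the function $(t-1)r_2$ corresponds to the operator
$$
H^2-2T-(2tn+2\alpha_1+t\beta_1+\beta_2)H+3tn^2+t(2c_3+2\alpha_1-3)n,
$$
$$
H=T-v(n-1)-(n-1)+t\,c(n-1)T^{-1}.
$$
For $g=2$ we have
$$
f=(h-\alpha_1)(h-\alpha_2)+t(t-1)\left(y-z^2-(\beta_1+1)z\right).
$$

Several ideas used here come from earlier work. Obtaining commuting operators from a free module of rank one goes back to Drinfeld [11] and Mumford [12]. The difference system of section 2 is of the type whose moduli were identified by Arinkin and Borodin [13] with the surface of the sixth Painlev\'e equation. That curves on this surface should give commutative rings was suggested by the work of Ben-Zvi and Nevins [14] and of Rains [15]. The formula for $f$ imitates the derivatives of Okamoto's $\tau$-function [16] and the equations of the spectral curves of elliptic solitons [17], [18]. The curves (\ref{curve}) are analogues of the Du Val curves, whose Brill--Noether generality was proved in [19], [20] for general blow-ups of the plane. Changing the operators by substitutions, as in corollary 1, follows [5] and [10]. The proofs below do not depend on the results of these papers.

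In section 2 we introduce the difference system and study it at the poles of $z$. Section 3 contains the proofs of theorem 1, corollary 1 and theorem 2.

\section{A difference system on the spectral curve}

Put $s=1/z$ and $\beta_i'=c_3-\beta_i$. Since $t_iy=c(z)/(z^2+\beta_iz+r_i)$, we have
\begin{equation}\label{y}
t_iy=z^2+\beta_i'z-r_i+\nu_i,
\end{equation}
where
$$
\nu_i=\frac{c_2-\beta_i\beta_i'+(c_1+(\beta_i-\beta_i')r_i)s+(c_0+r_i^2)s^2}{1+\beta_is+r_is^2}.
$$
The function $\nu_i$ stays bounded when $z\to\infty$ and $r_i=O(z)$. From (\ref{y}) we get
\begin{equation}\label{h}
h=(1-t)r_2+t\nu_2=(1-t)\eps z+(t-1)r_1+\nu_1.
\end{equation}

In the rest of this section $(\Gamma,Q)$ is admissible and $\eps=1$. Let $K=\CC(\Gamma)$, and let ${\mathcal V}$ be the free $K[n]$-module with basis $\psi,\phi$. Define a $K$-linear action of $T$ on ${\mathcal V}$ by the rule $Tn=(n+1)T$ and by
\begin{equation}\label{system}
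T\begin{pmatrix}\psi\\ \phi\end{pmatrix}=A(n)\begin{pmatrix}\psi\\ \phi\end{pmatrix},\qquad
A(n)=\begin{pmatrix}x&n-z\\ e(n)&d(n)\end{pmatrix},
\end{equation}
$$
d(n)=ty+v(n)-v(z)+n-z,\qquad e(n)=\frac{x\,d(n)-t\,c(n)}{n-z}.
$$
The last numerator vanishes at $n=z$, so $e$ is a polynomial in $n,z,x,y$.

We have $\det A(n)=tc(n)$. Therefore $T$ is invertible on ${\mathcal V}\otimes_{\CC[n]}\CC(n)$, and all difference operators with coefficients in $\CC(n)$ act on this space, commuting with $K$. The matrix of $S$ is the adjugate of $A(n-1)$. The same relation between the matrices of $T$ and $S$ holds in all the bases used below, because the determinants of the changes of basis do not depend on $n$.

For comparison with [8], [9], elimination of $\phi$ gives $T\psi=\chi_1T^{-1}\psi+\chi_2\psi$ with
$$
\chi_1=-t\,c(n-1)\frac{n-z}{n-1-z},\qquad \chi_2=x+\frac{n-z}{n-1-z}\,d(n-1).
$$
So the Tyurin points form a fibre of $z$ which moves linearly with $n$, as in [9]. Here $z$ has degree $2g$ and no involution is present.

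Put
$$
\phi_i=\phi-t_i(n+z+\beta_i)\psi,\qquad i=1,2.
$$
To each $P\in\Gamma$ we assign a {\sl local basis} of ${\mathcal V}$:
\begin{itemize}
\item $(\psi,\phi)$ if $z(P)\neq\infty$;
\item $(\psi,z\phi_i)$ if $P\neq Q$ is a pole of $z$ at which $r_i$ is holomorphic;
\item $(\psi,\phi_1)$ if $P=Q$.
\end{itemize}
By (A3), $s$ is a local parameter at $Q$, and $r_1=\xi z+O(1)$ there with $\xi\neq0$. We expand elements of $K[n]$ at $Q$ in $\CC[n]((s))$. We give the monomial $n^jz^k$ the {\sl weight} $j+2k$, and say that a series has weight at most $w$ if all its monomials do.

\begin{lemma}
For $P\neq Q$ the matrices of $T$ and $S$ in the local basis have entries in $\OO_P[n]$. At $Q$ their entries have weight at most 2, and the matrices are, respectively,
\begin{equation}\label{lead}
z\begin{pmatrix}t\xi&-1\\ t\xi^2&-\xi\end{pmatrix}+O(1),\qquad
z\begin{pmatrix}-\xi&1\\ -t\xi^2&t\xi\end{pmatrix}+O(1).
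\end{equation}
\end{lemma}

\noindent{\bf Proof.} It is enough to consider $T$. If $z(P)\neq\infty$, the claim follows from (A1).

Let $j=3-i$. We use (\ref{y}), the equalities $t=t_it_j$ and $\beta_i'=\beta_j+1$, and
$$
v(n)+n=t_1(n^2+(\beta_1+1)n)+t_2(n^2+(\beta_2+1)n).
$$
In the basis $(\psi,\phi_i)$ the matrix of $T$ is
$\begin{pmatrix}a_i&n-z\\ e_i&d_i\end{pmatrix}$, where
$$
a_i=x+t_i(n-z)(n+z+\beta_i)=t_i(n^2+\beta_in+r_i),
$$
$$
d_i=d-t_i(n-z)(n+1+z+\beta_i)=t_j(n^2+\beta_i'n-r_i+\nu_i),
$$
and $e_i\in K[n]$ satisfies
\begin{equation}\label{e}
(n-z)e_i=a_id_i-tc(n).
\end{equation}

Let $P\neq Q$ be a pole of $z$ at which $r_i$ is holomorphic. Then $a_i,d_i\in\OO_P[n]$. In the basis $(\psi,z\phi_i)$ the off-diagonal entries are $sn-1$ and $ze_i$. By (\ref{e}) their product lies in $\OO_P[n]$. Since $sn-1$ is invertible in $\OO_P[[n]]$, the polynomial $ze_i$ has coefficients in $\OO_P$.

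At $Q$ the entries $a_1=t\xi z+O(1)$, $d_1=-\xi z+O(1)$ and $n-z$ have weight at most 2. The right side of (\ref{e}) has weight at most 4, and $(n-z)^{-1}=-\sum_{k\geq0}n^ks^{k+1}$ has weight at most $-2$. Hence $e_1$ has weight at most 2 and $e_1=t\xi^2z+O(1)$. The lemma is proved.

\section{Proof of theorems 1 and 2}

\noindent{\bf Proof of theorem 1.}
Let $M\subset{\mathcal V}$ consist of the elements whose coordinates in the local basis at $P$ lie in $\OO_P[n]$ for every $P\neq Q$. It contains $\psi$ and is stable under multiplication by $R[n]$. By lemma 1 it is stable under $T$ and $S$. For $k\geq0$ let $M_k\subset M$ consist of the elements whose coordinates at $Q$ lie in $z^k\OO_Q[n]$.

Both constant matrices in (\ref{lead}) have determinant zero and trace $\kappa=(t-1)\xi\neq0$. The $k$-th power of such a matrix is $\kappa^{k-1}$ times the matrix. So for $k\geq1$
\begin{equation}\label{powers}
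\begin{aligned}
T^k\psi&=\kappa^{k-1}z^k(t\xi\psi-\phi_1)+O(z^{k-1}),\\
S^k\psi&=\kappa^{k-1}z^k(-\xi\psi+\phi_1)+O(z^{k-1}).
\end{aligned}
\end{equation}
The vectors $(t\xi,-1)$ and $(-\xi,1)$ are linearly independent and do not depend on $n$. It follows that
\begin{equation}\label{step}
M_k=M_{k-1}\oplus\CC[n]T^k\psi\oplus\CC[n]S^k\psi,\qquad k\geq1.
\end{equation}

To find $M_0$ we use the degree of $z$. The local bases define a vector bundle ${\mathcal E}$ on $\Gamma\times{\rm Spec}\,\CC[n]$, and $M_k=H^0({\mathcal E}(kQ))$. The changes of basis are triangular, so over the field $\CC(n)$ there is an exact sequence
$$
0\to\OO\to{\mathcal E}\to\OO((z)_\infty-Q)\to0,
$$
where $(z)_\infty$ is the divisor of poles of $z$. The quotient has degree $2g-1$. By flat base change and the Riemann--Roch theorem, for large $k$ the rank of $M_k$ over $\CC[n]$ is
$$
(k+1-g)+(k+2g-1+1-g)=2k+1.
$$
By (\ref{step}), $M_0$ has rank one. It contains $\psi$, so its elements have the form $u\psi$ with $u\in\CC(n)\cap K[n]=\CC[n]$. Thus
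$$
\psi,\ T\psi,\ S\psi,\ T^2\psi,\ S^2\psi,\ \dots
$$
is a basis of $M$ over $\CC[n]$. In particular, no nonzero difference operator with coefficients in $\CC(n)$ annihilates $\psi$.

If $\lambda\in R$ has a pole of order $m$, then $\lambda\psi\in M_m$. Hence there is a unique operator of the form (\ref{L}), with $u_j\in\CC[n]$, such that $L(\lambda)\psi=\lambda\psi$. For $\lambda,\mu\in R$ we have
$$
L(\lambda)L(\mu)\psi=\mu L(\lambda)\psi=\lambda\mu\psi.
$$
So $L(\lambda)L(\mu)=L(\lambda\mu)$, and $\lambda\mapsto L(\lambda)$ is an embedding of algebras. The sum of the two lines of (\ref{powers}) is $(\kappa z)^k\psi+O(z^{k-1})$. Therefore $u_m=u_{-m}$ is the value of $\lambda/(\kappa z)^m$ at $Q$.

The other coefficients are found by applying (\ref{step}) for $k=m,m-1,\dots,1$. The coordinates of $\lambda\psi$ at $Q$ have weight at most $2m$. Suppose that the remainder lying in $M_k$ has weight at most $2m$. Its coefficient at $z^k$ then has degree at most $2(m-k)$ in $n$, and by (\ref{powers}) so do $u_k$ and $u_{-k}$. By lemma 1, $T^k\psi$ and $S^k\psi$ have weight at most $2k$, so the next remainder again has weight at most $2m$. The last remainder is $u_0\psi$. This proves the degree bounds.

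It remains to find the rank. Consider any embedding $L$ of $R$ such that, for some $\lambda$ with a pole of order $m\geq1$, the operator $L(\lambda)$ has order $lm$ and its two extreme coefficients have no integer zeros. The solutions $\varphi:{\mathbb Z}\to\CC[\zeta]$ of $L(\lambda)\varphi=\zeta\varphi$ form a free $\CC[\zeta]$-module $U$ of rank $lm$, since a solution is determined by $lm$ arbitrary consecutive values. The ring $R$ acts on $U$, with $\lambda$ acting as $\zeta$. As $R$ is a Dedekind domain of rank $m$ over $\CC[\lambda]$, the $R$-module $U$ is locally free of rank $l$. If $\lambda-\zeta_0$ has simple zeros, the space of complex solutions of $L(\lambda)\varphi=\zeta_0\varphi$ is
$$
U/(\zeta-\zeta_0)U=\bigoplus_{\lambda(P)=\zeta_0}U/{\mathfrak m}_PU.
$$
The summands are the common eigenspaces, so the rank is $l$. For the operators (\ref{L}) this applies with $l=2$, because $c$ has no integer roots. Theorem 1 is proved.

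\medskip
\noindent{\bf Proof of corollary 1.}
Write $tc(n-1)=\tilde c(n)(n-n_0)$, where $\deg\tilde c=3$, and put $X=(n-n_0)T^{-1}$. Then
$$
[T,X]=1,\qquad n=XT+n_0,\qquad S=\tilde c(n)X.
$$
The Weyl algebra is simple, so $T$ and $X$ generate a copy of it. This copy contains all the operators (\ref{L}).

Let $l=2q+k\geq3$, where $k\in\{0,1\}$. Put $N=(n+\mu T)/q+\mu_0$ with constants $\mu\neq0$ and $\mu_0$. Since $T^qN=(N+1)T^q$, the substitution
$$
T\mapsto T^qN^k,\qquad X\mapsto N^{1-k}T^{-q}
$$
preserves the relation $[T,X]=1$. It therefore embeds the Weyl algebra in the algebra of difference operators with polynomial coefficients. It sends $n$ to $N+n_0$.

The lowest powers of $T$ in the images of $n,T,S$ are $0,q,-q$. So the lowest power in the image of (\ref{L}) is $-qm$. For $\mu_0$ outside a countable set, its coefficient has no integer zeros.

The highest powers in the images of $n,T,S$ are $1$, $q+k\geq2$ and $4-q-k\leq2$. Their coefficients are nonzero constant multiples of $\mu,\mu^k,\mu^{4-k}$. By the degree bounds, the image of (\ref{L}) contains no power above $m(q+k)$, and the coefficient of this power is a constant. If $q+k>2$, only $u_mT^m$ contributes to it. If $q+k=2$, the term with $u_j$ contributes a constant multiple of $\mu^{2m-(2-k)j}$, and these exponents are distinct. In both cases the coefficient is a nonzero polynomial in $\mu$.

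Take a basis of $R$ whose elements have distinct pole orders, and choose $\mu$ outside the zeros of the resulting countable set of polynomials. Then the image of every $L(\lambda)$ has order $lm$ and a constant leading coefficient. The rank is $l$ by the last step of the preceding proof. Corollary 1 is proved.

\medskip
\noindent{\bf Proof of theorem 2.}
Put $p(\zeta)=\prod_j(\zeta-\alpha_j)$, so that $f=p(h+\eps D)1$. We complete the curves (\ref{curve}) to a family which degenerates at $\eps=0$ to a line with $g$ elliptic tails.

\smallskip
{\sl Step 1. The function $f$ at infinity.}
Let ${\mathcal R}_i$ be the ring generated over $\CC$ by the parameters, $t^{-1}$, $s$, $r_i$ and $(1+\beta_is+r_is^2)^{-1}$. We claim that
\begin{equation}\label{reg}
f\in{\mathcal R}_2,\qquad sf\in{\mathcal R}_1,\qquad
(sf)|_{s=0}=\eps(1-t)p'(h_0)+O(\eps^2).
\end{equation}
Here the restriction is taken in ${\mathcal R}_1$, and $h_0=(t-1)r_1+c_2-\beta_1\beta_2$ is obtained from (\ref{h}) by putting first $\eps=0$ and then $s=0$.

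In the coordinates $(z,x)$ on the surface put $\{F,G\}=x(F_xG_z-F_zG_x)$. Then
$$
D=\{h,\cdot\}+\eps t(t-1)\partial_t
=\{h+(t-1)\eps z,\cdot\}+\eps(t-1)(x\partial_x+t\partial_t).
$$
The bracket preserves ${\mathcal R}_i$, because $\{r_i,s\}=-(1+\beta_is+r_is^2)$. By (\ref{h}), $h\in{\mathcal R}_2$ and $h+(t-1)\eps z\in{\mathcal R}_1$. The field $\partial_t$ annihilates $s$ and $r_2$, and the field $x\partial_x+t\partial_t$ annihilates $s$ and $r_1$. Hence $D$ preserves both rings, and $f\in{\mathcal R}_2$.

In ${\mathcal R}_1$ we have $Ds=-s^2(x-ty)\equiv1-t\pmod s$. By (\ref{h}) the function $\tilde h=h-\eps Ds/s$ belongs to ${\mathcal R}_1$. Since $s(h+\eps D)s^{-1}=\tilde h+\eps D$, we obtain
$$
sf=p(\tilde h+\eps D)\,s\in{\mathcal R}_1.
$$
The operator $\tilde h+\eps D$ preserves the ideal $(\eps s,\eps^2)$. Induction on $k$ shows that, modulo this ideal,
$$
(\tilde h+\eps D)^ks\equiv\tilde h^ks+\eps k\tilde h^{k-1}Ds.
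$$
This gives the last formula in (\ref{reg}).

\smallskip
{\sl Step 2. Completion of the curves.}
Give $z,x,y$ the degrees $1,2,2$. The derivation $D$ raises degrees by at most one, so $f-h^g$ has degree less than $2g$. Multiplying $f$ by $x^g$ or by $y^g$ and using $xy=c(z)$, we see that on (\ref{curve}) the functions $x$ and $y$ satisfy monic equations over $\CC[z]$, with coefficients regular in the parameters. So the curves (\ref{curve}) are finite over the $z$-line, also as a family.

Put $\sigma=xs^2$. Then $G=\sigma^gs^{2g}f$ is a polynomial in $s$ and $\sigma$, monic of degree $2g$ in $\sigma$, and
$$
G|_{s=0}=\sigma^g\left(\sigma+\frac t\sigma-t-1\right)^g=(\sigma-t_1)^g(\sigma-t_2)^g.
$$
For $s$ in a small disc $\Delta$ and parameters near $b$, we can factor $G=G_1G_2$. Here $G_i$ is monic of degree $g$ in $\sigma$, has holomorphic coefficients, and equals $(\sigma-t_i)^g$ at $s=0$. Substituting $\sigma=t_i(1+\beta_is+r_is^2)$, write
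$$
G_i=(t_is^2)^gW_i(s,r_i).
$$
The polynomial $W_i$ is monic of degree $g$ in $r_i$, and its coefficients can have poles only at $s=0$. We have
$$
f=(t_i/\sigma)^gG_{3-i}\cdot W_i.
$$
The factor in front of $W_i$ is holomorphic in $(s,r_i)$ near the line $s=0$, and on this line it equals the nonzero constant $(t_i-t_{3-i})^g$. By (\ref{reg}), the polynomials $W_2$ and
$$
sW_1=sr_1^g+w_1(s)r_1^{g-1}+\dots+w_g(s)
$$
have holomorphic coefficients, and
\begin{equation}\label{w1}
w_1(0)=-g\eps+O(\eps^2).
\end{equation}

Consider the curves
$$
\{sW_1=0\}\subset\Delta\times{\mathbb P}^1,\qquad \{W_2=0\}\subset\Delta\times\CC,
$$
where the first equation is homogenized in degree $g$. Both are proper over $\Delta$. Over $\Delta\setminus0$ their disjoint union is the curve (\ref{curve}). Gluing them to (\ref{curve}), we get a compact curve $\Gamma$. As the parameters vary near $b$, these curves form a proper family. It is flat, since it is a local complete intersection with one-dimensional fibres over a smooth base.

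Let $Q$ be the point $s=0$, $r_1=\infty$. With $\eta=1/r_1$, the equation of $\Gamma$ near $Q$ is
\begin{equation}\label{Q}
s+w_1(s)\eta+\dots+w_g(s)\eta^g=0.
\end{equation}
So $Q$ is a smooth point with local parameter $\eta$.

\smallskip
{\sl Step 3. Smoothness and admissibility.}
Let $\eps=0$. Then $f=p(h)$, and (\ref{curve}) is the disjoint union of the curves $h=\alpha_j$. With $w=x-ty$, these are the smooth curves $w^2=F_j(z)$. Denote their completions, of genus 1, by $E_j$. By (\ref{h}), $s$ and $h$ are local coordinates at every finite point of the line $s=0$ in either chart. In these coordinates $\Gamma$ is given by $s\,p(h)=0$ in the first chart and by $p(h)=0$ in the second. Hence for $\eps=0$
\begin{equation}\label{flag}
\Gamma=\ell\cup E_1\cup\dots\cup E_g.
\end{equation}
Here $\ell\cong{\mathbb P}^1$ is the line $s=0$ of the first chart, with coordinate $h$, and $Q$ is its point $h=\infty$. The $E_j$ are disjoint, and $E_j$ meets $\ell$ transversally at one point $P_j$, where $h=\alpha_j$. This curve is connected and has arithmetic genus $g$.

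Near $P_j$ the family is given by $sf=0$. By the Morse lemma with parameters there are local coordinates $X_j,Y_j$ such that
$$
\frac{sf}{p'(\alpha_j)}=X_jY_j-\delta_j,
$$
where $\delta_j$ depends only on the parameters and vanishes for $\eps=0$. The derivative of a critical value with respect to $\eps$ equals the partial derivative of the function at the critical point. So (\ref{reg}) gives
\begin{equation}\label{delta}
\delta_j=(t-1)\eps+O(\eps^2).
\end{equation}
For small $\eps\neq0$ all the nodes are therefore smoothed, and $\Gamma$ is a smooth connected curve of genus $g$.

The degree of $z$ on $\Gamma$ is $\deg_\sigma G=2g$. The rest of (A1), and (A2), hold by construction. By (\ref{w1}), $w_1(0)\neq0$, so (\ref{Q}) shows that $s$ and $\eta$ both have simple zeros at $Q$. This is (A3). Thus $(\Gamma,Q)$ is admissible, and corollary 1 applies to it.

\smallskip
{\sl Step 4. Linear series.}
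For $g=2$ statement 1) holds for every curve. For $g\geq3$ we use the standard argument of Eisenbud and Harris. We need the following fact from [21]. If a stable curve of compact type is a limit of smooth curves carrying a $g^r_d$, then each of its components carries a $g^r_d$, in such a way that at each node the vanishing orders $a_0<\dots<a_r$ and $b_0<\dots<b_r$ on the two branches satisfy $a_i+b_{r-i}\geq d$.

Apply this to (\ref{flag}), with $a_i$ taken on $\ell$ and $b_i$ on $E_j$. The orders $d$ and $d-1$ cannot both occur on $E_j$, since it has no function of degree one. So for $i\geq1$ we have $b_{r-i}\leq d-1-i$ and $a_i\geq i+1$. Each of the $g$ nodes thus has ramification weight $\sum_i(a_i-i)\geq r$ on $\ell$. The total ramification weight of a $g^r_d$ on ${\mathbb P}^1$ is $(r+1)(d-r)$. Hence
$$
g-(r+1)(g-d+r)=(r+1)(d-r)-gr\geq0.
$$
A series violating this inequality is special, so only finitely many pairs $(r,d)$ have to be excluded. Therefore 1) holds for all smooth curves sufficiently close to (\ref{flag}).

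\smallskip
{\sl Step 5. The number of moduli.}
We keep the marked point $Q$ for $g=2,3$ and forget it for $g\geq4$. In both cases the curve (\ref{flag}) is stable. We use the following standard facts [22, Ch.~XI]. The base of its universal deformation is smooth, and the locus $\Sigma$ where all nodes persist is smooth of codimension $g$. The normal space to $\Sigma$ is $\bigoplus_jT_{P_j}\ell\otimes T_{P_j}E_j$. A one-parameter family with local equations $X_jY_j=\delta_j(\eps)$ has normal vector $\sum_j\delta_j'(0)\,\partial_{X_j}\otimes\partial_{Y_j}$.

By (\ref{delta}), the classifying map of our family lifts to the blow-up of the base along $\Sigma$, and the lift is transversal to the exceptional divisor. Let $\pi$ be its restriction to $\eps=0$, and let $\rho$ be the generic rank of $\pi$. Then the classifying map has generic rank at least $\rho+1$.

For $\eps=0$ the quadratic part of $X_jY_j$ at $P_j$ is $s(h-\alpha_j)$. The holomorphic differential $\omega_j=dz/w$ on $E_j$ equals $ds/(1-t)$ at $P_j$. So, by (\ref{delta}), $\pi$ records the curve (\ref{flag}) together with the tensors $\partial_h\otimes\omega_j^{-1}$, up to a common factor.

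A curve of genus 1 with a point and a nonzero holomorphic differential is determined by the Weierstrass invariants $I=g_2$, $J=g_3$ of the period lattice. For the differential $dz/w$ on
$$
w^2=k_0z^4+4k_1z^3+6k_2z^2+4k_3z+k_4
$$
they are [23, \S20.6]
$$
I=k_0k_4-4k_1k_3+3k_2^2,\qquad
J=k_0k_2k_4+2k_1k_2k_3-k_2^3-k_0k_3^2-k_1^2k_4.
$$
Let $I_j,J_j$ be the invariants of $F_j$. We see that the value of $\pi$ determines the point $(\alpha_j,I_j,J_j)_{j=1}^g\in\CC^{3g}$ up to the transformations
$$
(\alpha_j,I_j,J_j)\mapsto
\left(\gamma(\alpha_j),\ \theta^2\gamma'(\alpha_j)^4I_j,\ \theta^3\gamma'(\alpha_j)^6J_j\right).
$$
Here $\theta\in\CC^*$, and $\gamma$ is a change of the coordinate $h$, affine for $g=2,3$ and fractional linear for $g\geq4$. These transformations form a connected group ${\mathcal G}$ of dimension 3 or 4, respectively. Let ${\mathcal Z}\subset\CC^{3g}$ be the Zariski closure of the union of the orbits coming from $B_0$. It is irreducible and invariant under ${\mathcal G}$, and
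\begin{equation}\label{rank}
\rho\geq\dim{\mathcal Z}-\dim{\mathcal G}.
\end{equation}

Let ${\mathcal Y}$ be the closure of the set of all points $(\alpha_j,I(\alpha_j),J(\alpha_j))_{j=1}^g$, where $I(h)$ and $J(h)$ are arbitrary polynomials of degrees at most 2 and 3. We claim that ${\mathcal Y}\subset{\mathcal Z}$. Consider the quartics
\begin{equation}\label{quartic}
z^4+6k_2(h)z^2+4k_3(h)z+k_4(h)
\end{equation}
with $k_2,k_3$ of degree at most 1 and $k_4$ of degree at most 2 in $h$. For them
$$
I=k_4+3k_2^2,\qquad J=k_2I-4k_2^3-k_3^2.
$$
We may take $I,k_2,k_3$ as independent. For fixed $I$ the variation of $J$ is $(I-12k_2^2)\dot k_2-2k_3\dot k_3$. In general $I-12k_2^2$ and $k_3$ are coprime, of degrees 2 and 1. If the variation vanishes, the first of them divides $\dot k_3$, so $\dot k_3=\dot k_2=0$. The map $(k_2,k_3)\mapsto J$ between four-dimensional spaces is therefore dominant, and a general pair $(I,J)$ comes from a general quartic (\ref{quartic}).

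After division by its coefficient at $h^2$, a general quartic (\ref{quartic}) takes the form $(h+V(z))^2-4C(z)$ with $\deg V\leq2$, $\deg C=4$. Write the coefficient of $V$ at $z^2$ as $\tau_1+\tau_2$ and that of $C$ at $z^4$ as $\tau_1\tau_2$. Then $\tau_1\tau_2\neq0$, and $\tau_1\neq\tau_2$ because the quartic has degree 4. Dividing by $\tau_2^2$ and changing $h$ affinely, we obtain
$$
\left(h+(t+1)z^2+V_1z\right)^2-4tc(z),\qquad t=\tau_1/\tau_2\neq0,1,
$$
with $c$ monic. The equations $t\beta_1+\beta_2=V_1$, $\beta_1+\beta_2=c_3$ have a solution, so this is $(h+v(z))^2-4tc(z)$ with $\eps=0$. The operations used act on the invariants by elements of ${\mathcal G}$. This proves that ${\mathcal Y}\subset{\mathcal Z}$.

For $g=2,3$ interpolation gives ${\mathcal Y}=\CC^{3g}$. By (\ref{rank}),
$$
\rho+1\geq3g-2=\dim{\mathcal M}_{g,1}.
$$

For $g\geq4$ we have $\dim{\mathcal Y}=g+7$. The change $\gamma(h)=1/h$ takes the point $(1/\alpha_j,1,0)_{j=1}^g\in{\mathcal Y}$ to $(\alpha_j,\alpha_j^8,0)_{j=1}^g$. For general $\alpha_j$ this point is not in ${\mathcal Y}$, since the third divided difference of $h^8$ is not identically zero. So ${\mathcal Z}\neq{\mathcal Y}$, and $\dim{\mathcal Z}\geq g+8$ because ${\mathcal Z}$ is irreducible. By (\ref{rank}),
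$$
\rho+1\geq g+5.
$$
This proves 2). For $g=4$ the bound equals $\dim{\mathcal M}_4=9$.

Thus the admissible curves contain a nonempty open set, in the complex topology, of each of ${\mathcal M}_{2,1}$, ${\mathcal M}_{3,1}$ and ${\mathcal M}_4$. The functions $z,x,y$ have the fixed degrees $2g,4g,4g$, and (A1)--(A3) are constructible conditions on them and on the parameters. By Chevalley's theorem, the admissible curves form a constructible subset of each of these irreducible moduli spaces. This subset therefore contains a dense Zariski open set, which is 3). Theorem 2 is proved.

\vskip7mm {\bf References}

\vskip3mm

[1] Burchnall, J.L.; Chaundy, T.W. Commutative ordinary differential operators // Proc. London Math. Soc. Ser. 2. 1923. V. 21. P. 420--440.

[2] Krichever, I.M. Commutative rings of ordinary linear differential operators // Funct. Anal. Appl. 1978. V. 12. N. 3. P. 175--185.

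[3] Dixmier, J. Sur les alg\`ebres de Weyl // Bull. Soc. Math. France. 1968. V. 96. P. 209--242.

[4] Mironov, A.E. Self-adjoint commuting ordinary differential operators // Invent. Math. 2014. V. 197. N. 2. P. 417--431.

[5] Mokhov, O.I. Commuting ordinary differential operators of arbitrary genus and arbitrary rank with polynomial coefficients // arXiv:1303.4263.

[6] Davletshina, V.N.; Mironov, A.E. On commuting ordinary differential operators with polynomial coefficients corresponding to spectral curves of genus two // arXiv:1606.01346.

[7] Ivlev, M. On commuting differential operators of rank 2 corresponding to trigonal spectral curves of genus 3 // Preprint.

[8] Krichever, I.M.; Novikov, S.P. Two-dimensionalized Toda lattice, commuting difference operators, and holomorphic bundles // Russian Math. Surveys. 2003. V. 58. N. 3. P. 473--510.

[9] Mironov, A.E. Discrete analogues of Dixmier operators // Sbornik Math. 2007. V. 198. N. 10. P. 1433--1442.

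[10] Mauleshova, G.S.; Mironov, A.E. Difference Krichever--Novikov operators // arXiv:1408.0113. See also Russian Math. Surveys. 2015. V. 70. N. 3. P. 557--559.

[11] Drinfeld, V.G. Commutative subrings of certain noncommutative rings // Funct. Anal. Appl. 1977. V. 11. N. 1. P. 9--12.

[12] Mumford, D. An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg--de Vries equation and related non-linear equations // Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977). Tokyo: Kinokuniya, 1978. P. 115--153.

[13] Arinkin, D.; Borodin, A. Moduli spaces of d-connections and difference Painlev\'e equations // Duke Math. J. 2006. V. 134. P. 515--556.

[14] Ben-Zvi, D.; Nevins, T. From solitons to many-body systems // arXiv:math/0310490.

[15] Rains, E.M. The (noncommutative) geometry of difference equations // arXiv:2504.16187.

[16] Okamoto, K. On the $\tau$-function of the Painlev\'e equations // Physica D. 1981. V. 2. P. 525--535.

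[17] Krichever, I.M. Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles // Funct. Anal. Appl. 1980. V. 14. N. 4. P. 282--290.

[18] Treibich, A. Tangential polynomials and elliptic solitons // Duke Math. J. 1989. V. 59. P. 611--627.

[19] Arbarello, E.; Bruno, A.; Farkas, G.; Sacc\`a, G. Explicit Brill--Noether--Petri general curves // Comment. Math. Helv. 2016. V. 91. P. 477--491.

[20] Farkas, G.; Tarasca, N. Du Val curves and the pointed Brill--Noether theorem // arXiv:1606.02725.

[21] Eisenbud, D.; Harris, J. Limit linear series: basic theory // Invent. Math. 1986. V. 85. P. 337--371.

[22] Arbarello, E.; Cornalba, M.; Griffiths, P. Geometry of algebraic curves. V. II. Springer, 2011.

[23] Whittaker, E.T.; Watson, G.N. A course of modern analysis. 4th ed. Cambridge University Press, 1927.

\end{document}
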